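# Universal deformations of wild group actions in arbitrary conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byszewski and Cornelissen determined which weakly ramified actions of a finite group on $k[[t]]$ have a universal deformation. We answer this question in every conductor and every characteristic for all groups with cyclic Sylow $p$-subgroup. For these groups we also show that the versal ring is a complete intersection and compute its dimension. For arbitrary groups we prove universality in conductor at most $p-2$, and we show that for each group it fails for all but finitely many ramification filtrations.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$ (for perfect $k$, see Remark 6.1), and let $W=W(k)$. Let $\rho:G\to\operatorname{Aut}_k k[[t]]$ be a faithful action of a finite group whose order $n$ is divisible by $p$. Let $D$ be its deformation functor on artinian local $W$-algebras with residue field $k$: it classifies lifts of $\rho$ up to residually trivial conjugation. Let $D/p$ be its restriction to $k$-algebras, and let $R$ be the versal ring.

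Write $G=P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order $q$ prime to $p$. In terms of the lower ramification groups $G_i$, put
$$\ell=\max\{i:G_i\ne1\},\qquad Q=|G_\ell|,\qquad d=\sum_{i\ge0}(|G_i|-1).$$
The integer $\ell$ is the conductor, and weak ramification means $\ell=1$. Define
$$e\equiv-d \pmod n,\quad 0\le e<n;\qquad s\equiv\ell \pmod q,\quad 1\le s\le q;$$
$$\alpha=(\ell+1-e)/n,\qquad \nu=\lceil\alpha\rceil .$$
Then $\nu\ge0$, and $\nu=0$ if and only if $e>\ell$.

### Previous results

* For $\ell=1$, Byszewski and Cornelissen [BC] proved that $D$ is pro-representable unless $p=2$ and $G$ is $\mathbf Z/2$ or $(\mathbf Z/2)^2$. For $D/p$ the only exception is $\mathbf Z/2$.
* Byszewski, Cornelissen and Kato [BCK] proved pro-representability for $G=\mathbf Z/5$, $\ell=2$.
* Byszewski [By] showed that pro-representability passes from a normal subgroup of index prime to $p$ to the whole group. He tentatively suggested that it is a weak assumption.

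To my knowledge, no other case with $\ell>1$ had been decided. The ring $R$ is known for $\ell=1$ [BM, CK, CM], and Bertin and Mézard [BM] determined its dimension for $G=\mathbf Z/p$.

### New results

**Theorem A.** *Suppose $P$ is cyclic of order $p^r$. Then $D$ is pro-representable if and only if $e>\ell$. If $p$ is odd or $r=1$, the same holds for $D/p$. The condition $e>\ell$ holds exactly when*

* *$r=1$ and $\ell<ps-1$; or*
* *$r=2$, the upper jumps of $\rho|_P$ are $(s,ps)$, and $G\ne\mathbf Z/4$.*

So an automorphism of $p$-power order has a universal deformation in exactly two situations: it has order $p$ and $\ell\le p-2$, or it has odd order $p^2$ and lower jumps $(1,\,p^2-p+1)$.

**Theorem B.** *Suppose $P$ is cyclic. Then $R$ is a complete intersection and $\dim R/p=\nu$. If $s\ge q-1$ (for example if $G$ is cyclic), then $R$ is flat over $W$. Otherwise $pR=0$.*

Thus, for cyclic $P$, the ring $R$ is universal exactly when it is finite over $W$.

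**Theorem C.** *Let $G$ be arbitrary.*

1. *If $\ell\le p-2$, then $D$ and $D/p$ are pro-representable.*
2. *Suppose $D/p$ is pro-representable, as it is whenever $D$ is. If $p$ is odd, then $(Q-1)\alpha\le3$, and so $\ell+1<n(p+2)/(p-1)$. If $p=2$, then $d<2n^2+n$.*
3. *If $G$ is a $p$-group, $p\ge5$, and $D/p$ is pro-representable, then $e>\ell$.*
4. *Suppose $\rho$ lifts to a discrete valuation ring finite over $W$. If $D$ is pro-representable, or if $p$ is odd and $D/p$ is pro-representable, then $e>\ell$.*

The bound in (1) is sharp by Theorem A. By (2), for each $G$ only finitely many ramification filtrations allow a universal deformation.

Theorem B implies that $\rho$ lifts to characteristic zero when $P$ is cyclic and $s\ge q-1$. This statement was conjectured in [Ob]. It was proved for cyclic $G$ in [OW, Pop], for $r=1$ in [BWZ], and for dihedral $G$ in [Ha]; see also [KR] on metacyclic groups. Our proof is independent of these works, but I claim novelty only for the structure of $R$.

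Two questions remain open here. I do not give a full criterion for non-cyclic $P$; the Klein group in [BC] shows that $e>\ell$ is not always sufficient. Nor do I decide whether $e>\ell$ is necessary for $D/2$ when $G$ is cyclic of order divisible by $4$.

## 2. Preliminaries

Coefficient rings $A$ are complete noetherian local $W$-algebras with residue field $k$. Put $B_A=A[[t]]$ and $\Theta_A=B_A\partial_t$, and drop the index when $A=k$. Put $L=k((t))$ and $K=L^G$. A bar denotes reduction modulo $\mathfrak m_A$, a prime denotes $d/dt$, and $v$ is the $t$-adic valuation. For a vector field $\eta$, put $v(\eta)=v(\eta(t))$. A series with nonzero reduction is a non-zero-divisor in $B_A$.

### Fixed divisors and invariant vector fields

For an automorphism $\gamma$ of $B_A$, put $h_\gamma=\gamma t-t$. This generates the ideal spanned by all $\gamma f-f$, so $h_\gamma$ divides $h_{\gamma^i}$. With $\lambda=1+h_\gamma'$ we have $\gamma^ih_\gamma\equiv\lambda^ih_\gamma \pmod{h_\gamma^2}$. Hence
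$$h_{\gamma^p}=h_\gamma\Phi,\qquad \Phi\equiv1+\lambda+\dots+\lambda^{p-1}\pmod{h_\gamma}.\tag{1}$$

For a deformation $\rho_A$ one has $B_A^G=A[[x]]$, where one may take $x=\prod_\gamma\gamma t$ [By, §3]. The series $x(T)-x(t)$ has Weierstrass degree $n$ in $T$ and vanishes at every $T=\gamma t$. Therefore
$$x(t+\delta)-x(t)=U(t,\delta)\prod_{\gamma\in G}(\delta-h_\gamma),\qquad U\in A[[t,\delta]]^\times.\tag{2}$$
In particular $x'$ is a unit times $\prod_{\gamma\ne1}h_\gamma$.

Over $k$ this gives $\Theta=t^dB\,\partial_x$ and
$$\Theta^G=k[[x]]\,\xi,\qquad \xi=x^c\partial_x,\qquad c=\lceil d/n\rceil,\qquad v(\xi)=e.$$
Fix $\tau\in G_\ell\setminus\{1\}$; it has order $p$. The coefficient of $t^{e+\ell}$ in $\tau\xi\tau^{-1}-\xi=0$ gives
$$e\equiv\ell+1\pmod p.\tag{3}$$
If $u$ is the largest upper jump of $G$, then $d+\ell+1=n(u+1)$ [Se, Ch. IV]. So $\alpha=u+1-c$.

### The criterion

An *automorphism of $\rho_A$* is an automorphism of $B_A$ that commutes with $G$ and is trivial modulo $\mathfrak m_A$.

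Let $A'\to A$ be a small extension with kernel $I$. If $\rho_A$ lifts, its lifts up to conjugations trivial modulo $I$ form a torsor under $H^1(G,\Theta)\otimes I$. The fibre of $D(A')\to D(A)$ is the quotient of this torsor by the automorphisms of $\rho_A$. Schlessinger's condition (H4) [Sch] therefore takes its usual form:

> $D$ is pro-representable if and only if, for every small extension $A'\to A$ and every $\rho_{A'}$, all automorphisms of $\rho_A$ lift to $\rho_{A'}$.

The same holds for $D/p$, using $k$-algebras.

**Lemma 2.1.** *Suppose $D$ is pro-representable. Then every $\rho_A$, extended to $A[[\pi]]$, has an automorphism $z_A\equiv1+\pi\xi_A\pmod{\pi^2}$, where $\xi_A$ lifts $\xi$ and generates $\Theta_A^G$ over $A[[x]]$. Its reduction $z$ over $k[[\pi]]$ can be chosen independently of $\rho_A$. If only $D/p$ is pro-representable, this holds for $k$-algebras $A$.*

*Proof.* By pull-back it suffices to construct $z_A$ for $A=R$ (respectively $R/p$). The identity over $A$ and $1+\pi\xi$ over $k[\pi]/(\pi^2)$ glue to an automorphism over $A[[\pi]]/(\pi^2,\pi\mathfrak m_A)$. By the criterion and completeness, it lifts to $A[[\pi]]$. Any invariant lift of $\xi$ generates $\Theta_A^G$, by induction on the length of $A$ and passage to the limit. ∎

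### Cyclic Sylow subgroups

Let $P=\langle\sigma\rangle$ have order $p^r$, and take $\tau=\sigma^{p^{r-1}}$. Let $\chi:C\to\mathbf F_p^\times$ describe the action of $C$ on $\langle\tau\rangle$. In any deformation we may choose $t$ to be a $C$-eigenvector. Then $w=\prod_{\gamma\in P}\gamma t$ is one too, and we take $x=w^q$.

We use the following facts from Artin–Schreier–Witt theory (see [OP]). A $\mathbf Z/p^r$-valued character of $k((w))$ is represented by a unique *reduced* Witt vector $(f_1,\dots,f_r)$. Here each $f_j\in w^{-1}k[w^{-1}]$ involves only exponents prime to $p$. The upper jumps are
$$m_j=\max(pm_{j-1},\deg f_j),$$
with $m_0=0$ and $\deg 0=0$. If the extension is Galois over $k((w^q))$, all exponents lie in one class modulo $q$, and this class is stable under multiplication by $p$.

For $\rho|_P$ the lower jumps satisfy
$$\ell_1=m_1,\qquad \ell_{j+1}-\ell_j=p^j(m_{j+1}-m_j),\qquad \ell_r=\ell.\tag{4}$$
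Thus every $m_j\equiv s\pmod q$, and $q$ divides $(p-1)s$. Also $m:=m_r=qu$. With $\kappa=s/q$, we get $\alpha\in\kappa+\mathbf Z$ and $(p-1)\alpha\in\mathbf Z$.

It follows that $\alpha$ is the largest element of $\kappa+\mathbf Z$ not exceeding $(\ell+1)/n$. So $e>\ell$ is equivalent to $\ell+1<p^rs$. This gives the list in Theorem A:

* If $r\ge3$, then $\ell\ge p^{r-1}(p-1)m_{r-1}\ge p^rs$.
* If $r=2$ and $m_1>s$, then $\ell\ge2s(p^2-p+1)\ge p^2s$.
* If $r=2$, $m_1=s$ and $m_2>ps$, then $m_2\ge ps+s$, so $\ell\ge p^2s$.
* If $(m_1,m_2)=(s,ps)$, then $\ell+1=p^2s-(p-1)s+1$. This is less than $p^2s$ unless $G=\mathbf Z/4$.

## 3. Existence of universal deformations

We first prove a Hasse–Arf theorem for families. Lifting $\sigma$ to an automorphism of infinite order in characteristic zero is an idea from Lubin's proof of Sen's theorem [Lu]. The regularity argument for the invariant ring is as in [KL].

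**Proposition 3.1.** *If $P$ is cyclic and $A$ is artinian, then for every deformation the module $h_\tau\Theta_A$ has a $P$-invariant generator.*

*Proof.* Choose a power series ring $S_0$ over $W$ mapping onto $A$, and a lift $\sigma_0(t)\in S_0[[t]]$ of $\sigma(t)$. Put $S=S_0[[a_0,\dots,a_{2p^r}]]$, with $a_i\mapsto0$ in $A$, and
$$\tilde\sigma(t)=\sigma_0(t)+\sum a_it^i.$$
Write
$$h_j=\tilde\sigma^{p^j}t-t=\Phi_0\cdots\Phi_j,\qquad \lambda_j=1+h_j'.$$
The ideals $(\Phi_j)$ are $\tilde\sigma$-stable. By (1) and the chain rule, for $i>j$ the series $\Phi_i$ is congruent modulo $h_j$ to the $p^{i-j}$-th cyclotomic polynomial evaluated at $\lambda_j$.

There is a local homomorphism $S[[t]]\to W$ with $t\mapsto0$, $h_0\mapsto0$ and $\lambda_0\mapsto1$. It sends $\Phi_r$ to $p$. Hence $T=S[[t]]/(\Phi_r)$ is regular. The group $P$ acts on $T$, and $T$ maps equivariantly onto $B_A$, since $h_\tau$ is a non-zero-divisor there. So the action on $T$ is faithful.

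Let $T_0\subset T$ be the image of $S[[w]]$, where $w=\prod_{\gamma\in P}\gamma t$. By Weierstrass division, $1,t,\dots,t^{p^r-1}$ span $T$ over $T_0$. They are independent because $t$ has $p^r$ distinct conjugates. So $T$ is free over $T_0$. Hence $T_0$ is regular, thus factorial, and its fraction field is $\operatorname{Frac}(T)^P$.

*Claim: a height-one prime $\mathfrak q$ of $T$ contains at most one of $\Phi_0,\dots,\Phi_{r-1}$.*

Let $j$ be minimal with $\Phi_j\in\mathfrak q$, and suppose $\Phi_i\in\mathfrak q$ with $j<i<r$. Modulo $\mathfrak q$, the element $\lambda_j$ is a root of two different $p$-power cyclotomic polynomials. So $p$ and $\lambda_j-1$ lie in $\mathfrak q$. Thus $h_j$ and $\lambda_j-1$ lie in a common height-one prime of $(S/p)[[t]]$, and their differentials there are linearly dependent.

On the other hand, the points $t_\mu=\tilde\sigma^\mu t$, for $0\le\mu<p^j$, are distinct modulo $\mathfrak q$ by minimality of $j$. Vary the $a_i$ to first order over the residue field of $\mathfrak q$, changing $\tilde\sigma$ by a polynomial $f$.

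* If $f$ vanishes at all but one of the $t_\mu$, then $h_j$ changes.
* If $f$ vanishes at all the $t_\mu$, and $f'$ vanishes at all but one, then $h_j$ is unchanged while $\lambda_j=\prod_\mu\tilde\sigma'(t_\mu)$ changes.

Both kinds of $f$ exist by Hermite interpolation. This contradicts the dependence and proves the claim.

By the claim, a height-one prime containing $\Phi_j$ has inertia group $\langle\sigma^{p^j}\rangle$. Its ramification index therefore divides $p^{r-j}$. So the $P$-stable divisor of $\Phi_j^{p^{r-j}}$ is pulled back from $T_0$, and $\prod_{j<r}\Phi_j^{p^{r-j}}$ is a unit times an element $F(w)\in T_0$. By (2), the image of this product in $B_A$ is a unit times $w'h_\tau$. Hence $F(w)\partial_w$ is the required generator. ∎

The next lemma applies to any $G$.

**Lemma 3.2.** *Let $A$ be artinian. Suppose $H\partial_t=F(x)\partial_x\in\Theta_A^G$ lifts a generator of $\Theta^G$, and that $h_\gamma$ divides $H$ for all $\gamma\ne1$. Then the formula $g(x)=x+Ff$ gives a bijection between automorphisms $g$ of $\rho_A$ and series $f\in\mathfrak m_A[[x]]$. Every such $g$ satisfies $g(t)\equiv t\pmod H$.*

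*Proof.* By (2), $x(t+Hy)-x(t)=F\cdot\mathcal F(y)$, where
$$\mathcal F(y)=y\,\frac{U(t,Hy)}{U(t,0)}\prod_{\gamma\ne1}\Bigl(1-\frac{H}{h_\gamma}y\Bigr).$$
Given $f$, solve $\mathcal F(y)=f$ with $y\in\mathfrak m_AB_A$ by successive approximation. Put $g_f(t)=t+Hy$.

Two automorphisms of $B_A$ that agree on $x$ and modulo $\mathfrak m_A$ are equal. Indeed, the divided difference of $x$ at the two images of $t$ has nonzero reduction. Applying this to $g_f$ and $\gamma g_f\gamma^{-1}$ shows that $g_f$ commutes with $G$.

We show by induction on length that every automorphism $g$ is some $g_f$. Let $I$ be an ideal of length one. We may assume $g\equiv g_f\pmod I$. The two then differ by an element of $I\otimes\Theta^G$. So $g(x)=x+F(f+f_1)$ with $f_1\in I[[x]]$, and $g=g_{f+f_1}$. ∎

**Proposition 3.3.** *Suppose $e>\ell$. Suppose also that in every artinian deformation, $h_\gamma$ divides $h_\tau$ for all $\gamma\in P\setminus\{1\}$, and $h_\tau\Theta_A$ has a $P$-invariant generator $\xi_P$. Then $D$, and hence $D/p$, is pro-representable.*

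*Proof.* The ideal $(h_\tau)$ is the intersection of the $(h_\gamma)$ for $\gamma\in P\setminus\{1\}$, so it is $G$-stable. Since $e\ge\ell+1$, we have $\xi=\bar f\,\bar\xi_P$ with $\bar f\in B^P$. Lift $\bar f$ to $f\in B_A^P$ and average $f\xi_P$ over $C$. The result is a $G$-invariant lift $H\partial_t$ of $\xi$ with $h_\tau\mid H$.

If $\gamma\notin P$, some power $\gamma_1\ne1$ of $\gamma$ has order prime to $p$. Invariance gives
$$Hh_{\gamma_1}'=\gamma_1H-H\in(h_{\gamma_1}),$$
and $h_{\gamma_1}'$ is a unit. So $h_\gamma\mid h_{\gamma_1}\mid H$.

Thus Lemma 3.2 applies over any artinian $A'$, and with the same vector field over its quotients. To lift an automorphism, lift the corresponding series $f$. ∎

Propositions 3.1 and 3.3 prove the "if" part of Theorem A.

**Proof of Theorem C(1).** The positive lower jumps are congruent modulo $p$ [Se, IV, §2, Prop. 11]. So $P=G_\ell$ is elementary abelian. By (3), $e>\ell$.

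Fix an artinian deformation and $\sigma,\gamma\in P\setminus\{1\}$. We show that $h_\sigma\mid h_\gamma$. Proposition 3.1 gives a $\sigma$-invariant generator $H\partial_t$ of $h_\sigma\Theta_A$. Its reduction has valuation $\ell+1<p$, so it generates $\Theta^{\langle\sigma\rangle}$. Thus Lemma 3.2 applies to the group $\langle\sigma\rangle$, and we use its notation.

Write $\bar\gamma t=t+\bar H\bar y$. Since $\gamma$ commutes with $\sigma$, the element $\bar{\mathcal F}(\bar y)$ is $\sigma$-invariant. Lift it to an invariant $f$. Modulo the maximal ideal of $B_A$, the series $\mathcal F$ has the form $y-ay^p$, with derivative $1$. By Hensel's lemma, $\bar y$ lifts to a solution of $\mathcal F(y)=f$.

As in Lemma 3.2, the lift $\gamma_1:t\mapsto t+Hy$ of $\bar\gamma$ commutes with $\sigma$. By that lemma, $\gamma_1^{-1}\gamma$ is trivial modulo $H$. So $\gamma$ is too, that is, $h_\sigma\mid h_\gamma$.

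Hence the ideals $(h_\gamma)$, for $\gamma\in P\setminus\{1\}$, all coincide. With $w=\prod_{\gamma\in P}\gamma t$, formula (2) shows that $\bigl(\prod_{\gamma\in P}\gamma h_\tau\bigr)\partial_w$ generates $h_\tau\Theta_A$. Now apply Proposition 3.3. ∎

## 4. The versal ring: proof of Theorem B

Here $P$ is cyclic. Put $\omega=\lfloor(d-\ell-1)/n\rfloor\ge0$. Put $\iota=0$ if $s\ge q-1$, and $\iota=1$ otherwise.

### Step 1. The tangent space has dimension $\nu+\omega-\iota$

We have $H^1(P,\Theta)=(L/t^dB)^P/L^P$, and $H^1(G,\Theta)$ is its $C$-invariant part. We use Sen's basis [Sen]. If $p^{j-1}$ exactly divides $\mu\in\mathbf Z$, with $1\le j\le r$, put
$$y_\mu=\Bigl(\prod_{0\le i<p^{j-1}}\sigma^it\Bigr)^{\mu/p^{j-1}}.$$
Then $v(y_\mu)=\mu$ and $v(\sigma y_\mu-y_\mu)=\mu+\ell_j$. The numbers $\mu+\ell_j$ are pairwise distinct by (4). Together with the powers of $w$, the $y_\mu$ form a topological basis of $L$.

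So the $y_\mu$ with $d-\ell_j\le\mu<d$ form a basis of $H^1(P,\Theta)$. Filtering by valuation, we see that $\dim H^1(G,\Theta)$ is the number of these $\mu$ divisible by $q$.

Let $M(a,b)$ be the number of multiples of $a$ in $[d-b,d)$. By (4),
$$\dim H^1(G,\Theta)=\sum_{j=1}^r\bigl(M(qp^{j-1},\ell_j)-M(qp^j,\ell_j)\bigr)=M(q,\ell_1)+\frac{m-m_1}{q}-M(n,\ell).$$
Since $d\equiv-1\pmod q$, we have $M(q,\ell_1)=\lceil m_1/q\rceil-\iota$. Also $M(n,\ell)=c-1-\omega$. The total is $\lceil u\rceil+1-c+\omega-\iota=\nu+\omega-\iota$.

### Step 2. There are at most $\omega-\iota$ relations

We use the standard bound of obstruction theory (as in [Ma, §1.6]). If all obstructions along small extensions with kernel of length one lie in a subspace $V\subset H^2(G,\Theta)$, then a minimal presentation of the hull has at most $\dim V$ relations.

Let $A'\to A$ have kernel $k\varepsilon$, and lift $\rho_A(\sigma)$ to an automorphism $\tilde\sigma$ of $B_{A'}$. Write
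$$\tilde\sigma^{p^r}=1+\varepsilon\theta,\qquad\theta\in\Theta^P.$$
Under the injection $H^2(G,\Theta)\subset H^2(P,\Theta)=\Theta^P/\operatorname{Tr}_P\Theta$, the obstruction is the class of $\theta$. Conjugation by $C$ shows that this class lies in the $\chi$-eigenspace.

Put $\tilde\tau=\tilde\sigma^{p^{r-1}}$. By (1),
$$\varepsilon\theta(t)=h_{\tilde\tau}\,\Phi.$$
Since $h_\tau$ is a non-zero-divisor in $B_A$, it follows that $\Phi\in\varepsilon B$. Hence $v(\theta)\ge\ell+1$. This is the key point.

The $P$-invariant fields of valuation at least $\ell+1$ form a module $k[[w]]\xi_P$ with $v(\xi_P)=\ell+1$. The group $C$ acts on the leading term of $\xi_P$ as it does on that of $h_\tau\partial_t$, namely by $\chi$. So we may take $\xi_P$ to be a $\chi$-eigenvector, and the $\chi$-eigenspace is then $k[[x]]\xi_P$.

Let $d_P=d-n+p^r$ be the different exponent of $P$. The formula $\operatorname{Tr}_P(t^{d_P}B)=w^{\lfloor2d_P/p^r\rfloor}k[[w]]$ shows that $\operatorname{Tr}_P\Theta$ consists of the $P$-invariant fields of valuation greater than $d-n$. Hence all obstructions lie in
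$$V=\bigl(k[[x]]/(x^\omega)\bigr)\,\xi_P.\tag{5}$$
If $\iota=0$, this shows that $R$ is a power series ring over $W$ in $\nu+\omega$ variables, modulo at most $\omega$ relations.

Now suppose $\iota=1$. Then $p$ is odd and $(p-1)\ell\ge q\ge3$. Since $d\ge n-1+(p-1)\ell$, we get $\omega\ge1$.

In any deformation the ideal $(h_\sigma)$ is $C$-stable. So its Weierstrass polynomial involves only exponents congruent to $s+1$ modulo $q$. Since $2\le s+1<q$, we obtain
$$t^{s+1}\mid h_\sigma.\tag{6}$$
Formula (1) for $\tau$, evaluated at $t=0$, now gives $p=0$ in $A$. Hence $pR=0$.

For a $k$-algebra $A'$, choose $\tilde\sigma t\equiv t\pmod{t^2}$. Then $\Phi(0)=p=0$, so the obstruction lies in $xV$. Thus $R$ is a power series ring over $k$ in $\nu+\omega-1$ variables, modulo at most $\omega-1$ relations.

In both cases $\dim R/p\ge\nu$.

### Step 3. The inequality $\dim R/p\le\nu$

As in [BM], we compare with a moduli space. The parameter count follows [OP].

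Let $f(w)$ be the reduced Witt vector of $\rho|_P$. Choose $b_1,b_2\in k^\times$ in different $C$-orbits. Add to $f$ the vectors $f(w-b_1)$, $f(w-b_2)$ and their $C$-translates, scaled so that the sum is a $C$-eigenvector with the same character as $f$.

This defines a $P$-cover $X\to\mathbf P^1_w$ that is a $G$-cover of $\mathbf P^1_x$. It has one branch point of type $\rho$, two of type $\rho|_P$, and a tame one at $\infty$ if $q>1$. Put $\epsilon_q=1$ if $q>1$, and $\epsilon_q=0$ otherwise. The genus of $X$ is at least $2$.

By the local-global principle [BM, §3], the universal deformation ring $\mathcal R$ of $(X,G)$ is a power series ring over the completed tensor product of the local versal rings. The number of variables is the dimension of $H^1$ of the sheaf of invariant vector fields on $X/G$. Here it is $c+2c_P+\epsilon_q-3$, where $c_P=\lceil d_P/p^r\rceil$.

Steps 1 and 2, applied to $P$, give $\dim R_P/p\ge m+1-c_P$. Therefore
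$$\dim\mathcal R/p\ \ge\ \dim R/p+c+2(m+1)+\epsilon_q-3.\tag{7}$$

The ring $\mathcal R/p$ is a completed local ring of the moduli stack of curves with $G$-action, a Deligne–Mumford stack of finite type over $k$. Let $X_\Omega$ be the geometric generic fibre over a component of $\operatorname{Spec}\mathcal R/p$ of maximal dimension. Then $\dim\mathcal R/p$ is at most the transcendence degree over $k$ of any field of definition of $(X_\Omega,G)$.

The fixed divisors of the nontrivial elements of $G$ have constant degree in the family. So $X_\Omega/P$ is a projective line, with a coordinate $w$ on which $C$ acts linearly. Let $m_{b,1}\le\dots\le m_{b,r}$ be the numbers $m_j$ at a branch point $b$ of the $P$-cover. Summing the identity $d+\ell+1=n(u+1)$ for the $P$-stabilisers over all fixed points of $\tau$ gives
$$\sum_b(m_{b,r}+1)=(1+2q)(m+1).\tag{8}$$

If $q>1$, at most one of the two $C$-fixed points of the line is a branch point; call it $0$. Indeed, a point above such a branch point specialises to the point of type $\rho$, and $C$ has only one fixed point in that formal disc. If $0$ is a branch point, then $m_{0,r}\equiv s\pmod q$ by (8).

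The $P$-cover is given by the sum of its reduced local Witt vectors. It is determined by the position and the local vector of one branch point from each $C$-orbit. If $q>1$ and $b=0$, let $N_b(y)$ count the integers in $[1,y]$ congruent to $s$ modulo $q$. Otherwise put $N_b(y)=\lfloor y\rfloor$. Since $m_{b,j}\ge pm_{b,j-1}$, the number of coefficients at $b$ is at most
$$\sum_j\bigl(N_b(m_{b,j})-N_b(m_{b,j}/p)\bigr)\le N_b(m_{b,r})-N_b(m_{b,1}/p).\tag{9}$$

If $q=1$, (8) and (9) give at most $3(m+1)$ parameters, including positions. Three are removed by $\mathrm{PGL}_2$. If $q>1$, they give at most $2(m+1)+\lceil u\rceil$ parameters, whether or not $0$ is a branch point. One is removed by scaling $w$. In both cases
$$\dim\mathcal R/p\le\lceil u\rceil+1+2(m+1)+\epsilon_q-3.$$
Comparing with (7) gives $\dim R/p\le\lceil u\rceil+1-c=\nu$.

So $\dim R/p=\nu$. The relations of Step 2 therefore form a regular sequence, and if $\iota=0$ they remain one after adjoining $p$. This proves Theorem B. ∎

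Since equality holds throughout, we also obtain
$$N_b(m_{b,1}/p)=0\quad\text{at every branch point of }X_\Omega\to X_\Omega/P.\tag{10}$$

## 5. Necessary conditions for arbitrary groups

**Proof of Theorem C(4).** Take a lift over the discrete valuation ring $\mathcal O$. Put $h=h_\tau$ and $E=\mathcal O[[t]]/(h)$, a free $\mathcal O$-module. By (1), $1+h'$ is a root of the $p$-th cyclotomic polynomial in $E$. So $(h')^{p-1}$ is a unit times $p$, and $h'$ is a non-zero-divisor in $E$.

An invariant field $H\partial_t$ satisfies $Hh'=\tau H-H\in(h)$. If $D$ is pro-representable, apply this to the field $\xi_{\mathcal O}$ of Lemma 2.1. It gives $h\mid H$, so $e>\ell$.

If $D/p$ is pro-representable and $p$ is odd, let $H\in\mathcal O[[t]]$ lift $\xi_{\mathcal O/p}(t)$. Then $Hh'\in pE=(h')^{p-1}E$, so $H\in(h,h')$. Hence $e\ge\ell$, and (3) gives $e>\ell$. ∎

For the rest of this section, assume that $D/p$ is pro-representable, and let $z$ be as in Lemma 2.1.

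The automorphism $z$ preserves the ideal $(h_\tau)=(t^{\ell+1})$ of $k[[\pi,t]]$, so $t$ divides $zt$. Commutation with $\tau$ shows that the linear coefficient of $zt$ is an $\ell$-th root of unity. It is $1$ modulo $\pi$, hence equal to $1$. Put $j+1=v(zt-t)$. Then
$$2\le j+1\le e.\tag{11}$$

The leading coefficient of $zt-t$ is divisible by $\pi$, so it cannot cancel that of any $h_\gamma$. Since $zx\in k[[\pi,x]]$, formula (2) gives an integer $a\ge1$ with
$$v(zx-x)=\sum_{\gamma\in G}\min\bigl(j+1,v(h_\gamma)\bigr)=n(a+1).\tag{12}$$

**Lemma 5.1.** *Let $\eta\in L\partial_t$ be $G$-invariant modulo $\Theta$. Then every $\pi$-coefficient of $z\eta z^{-1}-\eta$ lies in $(t^dB+K)\partial_x$. In particular $[\xi,\eta]$ does.*

*Proof.* Conjugating $\rho$ by $\psi=1+\varepsilon\eta$ on $k[\varepsilon]((t))$ gives a deformation on $k[\varepsilon][[t]]$. By Lemma 2.1 it has an automorphism $(1+\varepsilon\theta)z$ with $\theta\in\Theta[[\pi]]$. Conjugating back by $\psi$ shows that $\theta+z\eta z^{-1}-\eta$ is $G$-invariant. ∎

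We construct such fields $\eta$ from an approximate $p$-th root of $x$. Write $x=g^p+x_1$, where $x_1$ collects the terms with exponent prime to $p$. Then $v(g)=n/p$ and $v(x_1)=d+1$. Since $(\gamma g-g)^p=x_1-\gamma x_1$, we have $v(\gamma g/g-1)\ge(d+1-n)/p$. Hence
$$g^i\partial_x\ \text{ is invariant modulo }\Theta\ \text{ whenever }\ ni\ge(p-1)d+n-1.\tag{13}$$
Note also that an element of $t^dB+K$ of valuation less than $d$ has valuation divisible by $n$.

**Lemma 5.2.** *Suppose $e\le\ell$. Then $c-1-a\ge(Q-1)\alpha$, and no integer $\beta$ satisfies*
$$pe<n\beta\le n(c-1-a)+(p-1)e+1,\qquad p\nmid\beta,\qquad p\nmid\beta+a.\tag{14}$$
*If $P$ is cyclic, (14) also has no solution when $a$ is replaced by $a_0=c-1-(p-1)\alpha$.*

*Proof.* By (11) and (12),
$$n(a+1)\le e+d-(Q-1)(\ell+1-e).$$
This is the first assertion.

Since $j<\ell$, (12) also gives $v(zx-x)<d+j+1\le v(zx_1-x_1)$. Hence $v(zg/g-1)=na/p$.

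Given $\beta$ as in (14), put $i=pc-a-\beta$ and $\eta=g^i\partial_x$. Then $p\nmid i$, and the upper bound on $\beta$ is exactly the condition in (13). We have
$$z\eta z^{-1}=(zg)^i\Bigl(\frac{d(zx)}{dx}\Bigr)^{-1}\partial_x,\qquad \frac{d(zx)}{dx}\equiv1\pmod{x^a}.$$
So the coefficient of $\partial_x$ in $z\eta z^{-1}-\eta$ has valuation $n(i+a)/p=nc-n\beta/p$. This is less than $d$ and is not divisible by $n$, contradicting Lemma 5.1.

Now let $P$ be cyclic, so that $Q=p$. Give $\delta$ weight $\ell+1$ in (2). The leading form shows that the coefficient of $\delta^p$ has valuation exactly $d-(p-1)(\ell+1)$. This coefficient is also $(g')^p+O(t^{d+1-p})$. So $p\,v(g')=d-(p-1)(\ell+1)$, and
$$v(\xi(g)/g)=n(u-p\alpha)/p=na_0/p.$$
For $p\nmid i$, the coefficient of
$$[\xi,g^i\partial_x]=\bigl(\xi(g^i)-cx^{c-1}g^i\bigr)\partial_x$$
therefore has valuation $n(i+a_0)/p$. The same contradiction follows with $a_0$ in place of $a$. ∎

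**Proof of Theorem C(2).** Let $p$ be odd. We may assume $e\le\ell$. The interval for $\beta$ in (14) has length greater than $c-2-a$. If $c-1-a\ge4$, it contains three consecutive integers, and one of them avoids $0$ and $-a$ modulo $p$. So $(Q-1)\alpha\le c-1-a\le3$.

Let $p=2$. Take the least odd $i$ with $ni\ge d+n-1$, so that $ni<d+3n$. Lemma 5.1, applied to $g^i\partial_x$ and to $xg^i\partial_x$, shows that all $\pi$-coefficients of $(zx-x)g^i$ lie in $t^dB+K$. The valuation $n(a+1)+ni/2$ of this series is not divisible by $n$, so it is at least $d$. Since $a+1\le j+1\le e\le n-1$, we get $d<2n^2+n$. ∎

**Lemma 5.3.** *If $e\le\ell$, then the denominator of $u$ is prime to $p$.*

*Proof.* Fix an integer $N>n(u+1)$. Consider the unipotent algebraic group of automorphisms of $k[t]/(t^N)$ that are trivial modulo $t^2$. Let $\mathcal H$ be the reduced identity component of the stabiliser of the subalgebra $k[x]$.

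The automorphism $z$ is a $k[[\pi]]$-point of $\mathcal H$, and $j<\ell$. So the image of $\mathcal H$ in $\operatorname{Aut}\bigl(k[t]/(t^{\ell+2})\bigr)$ is a nontrivial connected unipotent group. It therefore contains a copy of $\mathbf G_a$, which we write as $t\mapsto t+\delta(y,t)$ with $\deg_t\delta\le\ell+1$. Choose a branch of a curve through the identity of $\mathcal H$ dominating this $\mathbf G_a$. It gives $z_1\in\mathcal H(k[[\pi]])$ with image $y(\pi)\in\pi k[[\pi]]\setminus\{0\}$.

Give $t$ weight $1$, and give $y$ the weight $\lambda\ge0$ for which the least weight occurring in $\delta$ is $\ell+1$. Weight $\pi$ compatibly. The group law shows that the leading form $\delta_0$ of $\delta$ is additive in $y$, since the cross terms in a composition have weight at least $2\ell+1$. Let $p^{i_1}\le p^{i_2}$ be its least and greatest degrees in $y$.

By (2), the leading form of $z_1x-x$ has weight $n(u+1)$. It comes from a nonzero constant times
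$$t^{d-(Q-1)(\ell+1)}\prod_{\gamma\in G_\ell}(\delta_0-c_\gamma t^{\ell+1}),$$
where $c_\gamma\in k$ vanishes only for $\gamma=1$. Because $z_1$ preserves $k[x]$, all exponents of $t$ in this form are divisible by $n$.

If $\lambda=0$, this says that $u\in\mathbf Z$. Otherwise, the terms of least and greatest degree in $y$ give
$$nu\equiv\lambda p^{i_1}\equiv\lambda Qp^{i_2}\pmod{n\mathbf Z}.$$
Hence $(Qp^{i_2-i_1}-1)u\in\mathbf Z$. ∎

**Proof of Theorem C(3).** Suppose $e\le\ell$. Since $nu\in\mathbf Z$ and $n$ is a power of $p$, Lemma 5.3 shows that $u\in\mathbf Z$. Then $\alpha$ is a positive integer, so $(Q-1)\alpha\ge4$. This contradicts C(2). ∎

## 6. End of the proof of Theorem A

Let $P$ be cyclic and $e\le\ell$, so that $(p-1)\alpha$ is a positive integer.

If $s\ge q-1$, then $R$ is flat over $W$ by Theorem B. So $\rho$ lifts to a discrete valuation ring finite over $W$, and Theorem C(4) applies. This covers $D$ when $p=2$, since then $s=q$.

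It remains to derive a contradiction from the pro-representability of $D/p$ when $r=1$ or $s\le q-2$.

### Case 1: $r=1$

Let $A$ be the domain defining the component of $\operatorname{Spec}\mathcal R/p$ used in Section 4. Let $\rho_A$ be the induced deformation of $\rho$, and put $H=\xi_A(t)$.

Let $y\in\Omega$ be a zero of $h_\tau$. Since $z_A$ preserves $(h_\tau)$, the element $(z_At)(y)\in y+\pi\Omega[[\pi]]$ is a root of the Weierstrass polynomial of $h_\tau$. It therefore equals $y$. So $H$ vanishes at $y$, to some order $e_y\ge1$.

Let $\ell_y,s_y,q_y$ be the invariants of the action of the stabiliser of $y$. Invariance of $\xi_A$ gives
$$e_y\equiv\ell_y+1-ps_y\pmod{pq_y}.$$
By (10), $\ell_y+1\le ps_y$. Hence
$$e_y\ge\ell_y+1-ps_y+pq_y\ge\ell_y+1.$$
Sum over $y$. The Weierstrass degrees of $H$ and $h_\tau$ are $e$ and $\ell+1$, so $e\ge\ell+1$. This is a contradiction.

### The small excess cases

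From now on $r\ge2$ and $s\le q-2$, so $p$ is odd. We first list the actions with $(p-1)\alpha=1$.

For these, $\alpha=\kappa=1/(p-1)$, $q=(p-1)s$, and $\ell/n<1+\kappa$. By (4), $\ell/n\ge(p-1)m_{r-1}/(pq)$, which rules out $m_{r-1}\ge s+2q$. So either $m_{r-1}=s$ and $r=2$, or $m_{r-1}=s+q=ps$ and $r=3$. Write $m_r=pm_{r-1}+jq$, where $j=0$ or $p\nmid j$. Formula (4) and $0\le e<n$ leave the following possibilities.

| Type | Upper jumps of $P$ | $(e-1)/n$ | $c$ |
|---|---|---|---|
| (i) | $(s,\ ps+jq)$, $1\le j\le p-1$ | $j/p-1/p^2$ | $j+2$ |
| (ii) | $(s,\ ps,\ p^2s)$ | $1-1/p-1/p^3$ | $p+2$ |
| (iii) | $(s,\ ps,\ p^2s+q)$ | $1-1/p^3$ | $p+3$ |

### Case 2: types (i) and (ii)

Apply Lemma 5.2 with $a_0=c-2$. Take $\beta=j$ in type (i) and $\beta=p-1$ in type (ii). Neither $\beta$ nor $\beta+a_0$ is divisible by $p$. In both types
$$n\beta-pe=p(q-1)>0\qquad\text{and}\qquad p(q-1)\le n-e+1.$$
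So $\beta$ satisfies (14), a contradiction.

### Case 3: $(p-1)\alpha\ge2$, or type (iii)

We show that the lifted vector fields make one more obstruction vanish. This forces $\dim R>\nu$.

Let $A'\to A$ be a small extension of $k$-algebras with kernel $k\varepsilon$, and let $\rho_A$ be a deformation. Take the generator $\xi_P$ of Proposition 3.1 and project it to the $\chi$-eigenspace. It remains a generator. The field $w^{q-s}\xi_P$ is $G$-invariant, so it equals $\Pi(x)\xi_A$ for some $\Pi\in A[[x]]$. Thus
$$h_\tau=\varphi H,\qquad \varphi=\Pi(w^q)/w^{q-s},\qquad v(\bar\varphi)=n\alpha,$$
where $H$ is a unit times $\xi_A(t)$.

Put $b=2q+1$ in type (iii) and $b=1$ otherwise. We claim that $t^b\mid H$. Invariance under $C$ gives $\xi_A(t)\in tA[[t^q]]$, which settles $b=1$. In type (iii), $\ell_1=s$, so $h_\sigma$ is a unit times $t^{s+1}$ by (6). If $\xi_A(t)=a_it^i+\cdots$, invariance under $\sigma$ gives $(i-s-1)a_i=0$. For $i=1$ and $i=q+1$ the factors are $-s$ and $(p-2)s$. Both are prime to $p$, and the claim follows.

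Choose lifts to $A'$ with $\tilde\sigma t\in t+t^2B_{A'}$ and $\tilde H\in t^bB_{A'}$, and any lift $\tilde\Pi$. Put
$$\tilde\tau=\tilde\sigma^{p^{r-1}},\qquad \tilde w=\prod_{0\le i<p^r}\tilde\sigma^it,\qquad \tilde\varphi=\tilde\Pi(\tilde w^q)/\tilde w^{q-s}\in A'((t))^\times.$$
Since $\tilde w$ is a unit times $t^{p^r}$,
$$h_{\tilde\tau}=\tilde\varphi\tilde H+\varepsilon E_1,\qquad v(E_1)\ge b_0:=b-n(1-\kappa).$$
Here $b_0\le0$.

As in Section 4, write $\tilde\tau^p=1+\varepsilon\theta$, with $v(\theta)\ge\ell+1$. Then $\tilde\sigma\tilde w/\tilde w=1+\varepsilon\theta(t)/t$. Hence $\tilde\tau\tilde\varphi/\tilde\varphi\in1+\varepsilon t^\ell B$.

Put $y_i=(\tilde\tau-1)^it$, so that $v(\bar y_i)\ge i\ell+1$. Define elements of $B_{A'}$ by
$$g_1=1,\qquad g_{i+1}=(\tilde\tau-1)(\tilde Hg_i)/h_{\tilde\tau}.$$
We have $g_{i+1}\equiv(\tilde Hg_i)'\pmod{h_{\tilde\tau}}$. So in type (iii), $t$ divides $g_{i+1}$.

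We show by induction that
$$y_i=\tilde\varphi^i\tilde Hg_i+\varepsilon E_i,\qquad v(E_i)\ge(i-1)\ell+b_0.\tag{15}$$
Applying $\tilde\tau-1$ to (15) gives $\tilde\varphi^{i+1}\tilde Hg_{i+1}$ plus three multiples of $\varepsilon$:

* the term from $\tilde\tau\tilde\varphi^i-\tilde\varphi^i$, of valuation at least $\ell+v(\bar y_i)$;
* the term $E_1\bar\varphi^i\bar g_{i+1}=E_1\bar y_{i+1}/\bar h_\tau$;
* the term $(\tau-1)E_i$.

Each has valuation at least $i\ell+b_0$. This proves (15).

In characteristic $p$ we have $y_p=\varepsilon\theta(t)$. Reducing (15) modulo $\varepsilon$ shows that $g_p\in\varepsilon B$. So the first term of (15), for $i=p$, contributes to $\theta$ with valuation at least
$$pn\alpha+e=\ell+1+n(p-1)\alpha,$$
and at least one more in type (iii). In either case this exceeds $\ell+1+n$.

For the second term,
$$(p-1)\ell+b_0-(\ell+1+n)=n\bigl((p-2)\alpha+\kappa-2\bigr)+(p-2)(e-1)+b-1.\tag{16}$$
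Suppose $(p-1)\alpha\ge2$. Either $\alpha=\kappa$ or $\alpha\ge\kappa+1$, and in both cases $(p-2)\alpha+\kappa\ge2$. Since $e\ge2$ by (11), the quantity (16) is positive. In type (iii) it equals $-n+(p-2)(n-q)+2q\ge q$, which is again positive.

Therefore $v(\theta)>\ell+1+n$, and every obstruction lies in the subspace $x^2V$ of (5). Positivity of (16) also gives $(p-2)\ell\ge n+2$. With $d\ge n-1+(p-1)\ell$, this yields $\omega\ge2$.

So $R$ is a power series ring over $k$ in $\nu+\omega-1$ variables, modulo at most $\omega-2$ relations. Hence $\dim R\ge\nu+1$, contradicting Theorem B. This completes the proof of Theorem A. ∎

**Remark 6.1.** The theorems hold over any perfect field $k$, the setting of [BC]. Section 3 does not use that $k$ is algebraically closed. The versal ring commutes with extension of $k$, so Theorem B descends. Sections 5 and 6 use pro-representability only through the automorphism of Lemma 2.1 over the versal ring, and this automorphism persists after extending $k$.
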